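# Multicritical continuous random trees: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bouttier, Di Francesco and Guitter computed the history distributions of the $k$-th order multicritical continuous random tree from discrete models, and recovered them from a set of consistency relations. We give a short and complete proof of both results. The discrete weights converge to a contour integral of decaying exponentials, whose Mellin transform, suitably normalized, is a reciprocal Gamma function. The same transform reduces the consistency relations to the identity $\Gamma(z+1)=z\Gamma(z)$. Existence, uniqueness and the agreement of the two constructions thus follow together, without solving any differential equation. The hypergeometric form of the profile is a by-product. The argument also removes the scaling hypothesis from the axiomatic construction, and requires only finite moments instead of exponential decay.

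## 1. Introduction

### 1.1. Background

Large random plane trees with generic positive weights are described by Aldous' Brownian Continuous Random Tree [1]. When negative weights are allowed, the generating function may be tuned to have a $k$-th root singularity. Such models are known in physics as multicritical branched polymers [2,3]. Bouttier, Di Francesco and Guitter [4] determined their continuum limit, the Multicritical Continuous Random Tree (MCRT$_k$), by computing the signed distribution of the subtree spanned by finitely many random leaves.

Ref. [4] obtains these distributions twice: by a saddle point calculation on discrete trees, and by solving the consistency relations that describe the addition of a leaf. The second derivation is the longer one. A fractional differential equation is converted into an ordinary one, whose general solution combines $k$ hypergeometric series. The decaying solution is selected through the asymptotic expansions of these series and a trigonometric linear system. It is then normalized and compared term by term with the first answer. We know of no later proof of the full statement.

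Our aim is to show that these steps can be avoided. We integrate over the branch lengths and treat the number of branches as a complex variable, which amounts to a Mellin transform. Both constructions then produce the same reciprocal Gamma function.

The tools we use are classical. Our passage to the limit is a rigorous version of the calculation of ref. [4]. It follows the Hankel contour method of Flajolet and Odlyzko [5], as applied to large powers in refs. [6,7]; see ref. [8] for general local limit theorems for series with non-negative coefficients. The limiting integrals are Wright functions [9], and the profile is a generalized Mittag-Leffler density, as it is for stable trees [10,11]. Our uniqueness argument is that of Wielandt's characterization of the Gamma function [12], in the form used for Mellin transforms by Kuznetsov and Pardo [13]. Related fractional equations for probability densities are studied in ref. [14]. We borrow ideas from these works but none of their theorems: apart from basic analysis, we need only textbook formulas for the Gamma function.

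We state the results in sect. 1.2. Section 2 deals with discrete trees: the models are set up in sects. 2.1 and 2.2, the limit is taken in sect. 2.3, and its transform is computed in sect. 2.4. Section 3 deals with the axiomatic construction: we reduce the consistency relations in sect. 3.1, solve them in sect. 3.2, and deduce the hypergeometric formula in sect. 3.3. Section 4 concludes.

### 1.2. MCRT: main results

Fix an integer $k\ge2$ and set
$$
\nu=\frac{k-1}{k},\qquad \tau=e^{\mathrm i\pi/k},\qquad \mu_i=\frac{(-1)^i}{k}\binom ki,\qquad \alpha_i=\frac{k-i}{k-1}\quad(2\le i\le k).
$$
For $\alpha\ge0$, define
$$
\Phi_\alpha(x)=\frac{k^\nu\Gamma(\nu)}{\pi}\,\mathrm{Im}\int_0^\infty d\xi\;\xi^{k-1}\Big(\frac\xi\tau\Big)^{(k-1)\alpha}e^{-\xi^k/k+\tau\xi^{k-1}x},\qquad \rho=\Phi_0 . \tag{1.1}
$$
By the reflection formula, the prefactor equals $1/\big(k^{1/k}\Gamma(1+\frac1k)\sin\frac\pi k\big)$, as in ref. [4].

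We call a function $g$ on $(0,\infty)$ *admissible* if $\int_0^\infty x^b|g(x)|\,dx<\infty$ for all large $b$, and *normalized* if it has integral $1$. Functions equal almost everywhere are identified. Writing $d=d/dx$, we use for $b>0$ the Weyl integral
$$
(-d)^{-b}g(x)=\frac1{\Gamma(b)}\int_x^\infty du\,(u-x)^{b-1}g(u). \tag{1.2}
$$
It maps admissible functions injectively to admissible functions (see sect. 2.4), and $(-d)^b$ denotes its inverse.

A *history* $H$ is a planted plane tree with labeled leaves and with branch lengths $x_1,\dots,x_n$. We write $x=\sum_jx_j$, and $p_i$ for the number of its $(i+1)$-valent branching points. We shall prove three statements.

**(A) Scaling limit.** *In any $k$-th order multicritical model, as defined in sect. 2.2, the rescaled weight of a history converges to*
$$
\rho(H)=\Big(\prod_{i=2}^k\mu_i^{p_i}\Big)\,\Phi_{\sum_i\alpha_ip_i}(x)=\prod_{i=2}^k\big(\mu_i(-d)^{\alpha_i}\big)^{p_i}\rho(x) \tag{1.3}
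$$
*if its marked leaves are distinct and $p_i=0$ for all $i>k$. Otherwise it converges to $0$. In particular, the average profile converges to $\rho$.*

**(B) Axiomatic characterization.** *Let $\psi$ be admissible and normalized. Let $c_2,\dots,c_k$ be non-zero reals, and let $\beta_2,\dots,\beta_k$ be reals such that*
$$
\phi(x;\mathbf p)=\Big(\prod_{i=2}^kc_i^{p_i}\Big)(-d)^{\sum_i\beta_ip_i}\psi(x) \tag{1.4}
$$
*is defined for every vector $\mathbf p=(p_2,\dots,p_k)$ of non-negative integers. With $\mathbf e_j$ the unit vectors, the consistency relations*
$$
\phi(x;\mathbf p)=2x\int_x^\infty du\,\phi(u;\mathbf p+\mathbf e_2)+\sum_{j=2}^{k-1}(j+1)p_j\int_x^\infty du\,\phi(u;\mathbf p-\mathbf e_j+\mathbf e_{j+1}) \tag{1.5}
$$
*hold for all $\mathbf p$ if and only if, for some $\gamma>0$,*
$$
\beta_i=\alpha_i,\qquad c_i=\gamma^{i-1}\mu_i,\qquad\psi(x)=\gamma^\nu\rho(\gamma^\nu x). \tag{1.6}
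$$
*Moreover, $\rho$ is the only normalized admissible solution of*
$$
\rho(x)=(k-1)\,x\,(-d)^{-\frac1{k-1}}\rho(x). \tag{1.7}
$$

The two terms of eq. (1.5) attach a new leaf along a branch and at a branching point, respectively. The parameter $\gamma$ fixes the unit of length, and $\gamma=1$ gives back eq. (1.3).

**(C) Explicit form.** *The profile is also the only normalized admissible solution of*
$$
-d^k\rho=\prod_{i=1}^{k-1}\big((k-1)\,x\,d+ki\big)\,\rho , \tag{1.8}
$$
*and it is the sum (3.9) of $k-1$ hypergeometric series.*

## 2. The MCRT as a limit of discrete trees

### 2.1. Weighted trees and their histories

Consider planted plane trees with a real weight $g_i$ per inner vertex with $i\ge1$ children, where $f(T)=\sum_ig_iT^i$ is a polynomial. We suppose $g_1\ne1$, chains of bivalent vertices being resummed into factors $1/(1-g_1)$. Let $Z_N$ be the total weight of trees with $N$ leaves besides the root. Cutting at the first vertex shows that $T(\lambda)=\sum_{N\ge1}Z_N\lambda^N$ satisfies $T=\lambda+f(T)$. Hence
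$$
NZ_N=[\lambda^N]\,\lambda T'(\lambda)=[\lambda^N]\,\frac{\lambda}{1-f'(T)} . \tag{2.1}
$$

Mark $m$ leaves in order, with repetitions allowed. Their paths to the root form a discrete history $\mathcal H$. It has $n$ branches, of lengths $L_j\ge1$, and $p_0\le m$ leaves, where
$$
n=1+\sum_{i\ge2}ip_i,\qquad p_0=1+\sum_{i\ge2}(i-1)p_i . \tag{2.2}
$$
The number of its bivalent vertices is $\ell=\sum_j(L_j-1)$.

A vertex with $i\ge1$ children in $\mathcal H$ has some number $r\ge i$ of children in the whole tree, and so contributes $\sum_rg_r\binom riT^{r-i}=f^{(i)}(T)/i!$. The normalized weight of all marked trees of size $N$ with history $\mathcal H$ is therefore
$$
\rho_N(\mathcal H)=\frac1{N^mZ_N}\,[\lambda^N]\;\lambda^{p_0}f'(T)^\ell\prod_{i\ge2}\Big(\frac{f^{(i)}(T)}{i!}\Big)^{p_i}. \tag{2.3}
$$
The average profile is the case $m=1$.

### 2.2. Multicritical points

The model is *multicritical of order $k$* if there are constants $\lambda_c,T_c,B>0$ such that:

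(i) $T-f(T)=\lambda_c-B(T_c-T)^k+O\big((T_c-T)^{k+1}\big)$ as $T\to T_c$;

(ii) $T(\lambda)$ has radius of convergence $\lambda_c$, tends to $T_c$ as $\lambda\uparrow\lambda_c$, and has no other singularity on the circle $|\lambda|=\lambda_c$.

Ref. [4] takes $T_c=1$ and $\lambda_c=B=1/k$, the basic example being $T(\lambda)=1-(1-k\lambda)^{1/k}$. The last clause of (ii) is implicit there, in the dominance of the saddle point $T_c$. It cannot simply be dropped, since $f(T)=T^3/3$ gives $Z_N=0$ for all even $N$. We return to such periodic models at the end of sect. 2.3.

By (i), we may write $\lambda_c-T+f(T)=B\,v(T)^k$, where $v(T)=T_c-T+\cdots$ is real analytic and invertible near $T_c$. On $[0,\lambda_c)$, the function $T(\lambda)$ is real and injective, so it increases from $0$ to $T_c$. Thus $v(T(\lambda))>0$ just below $\lambda_c$, and there
$$
T(\lambda)=v^{-1}\Big(\big((\lambda_c-\lambda)/B\big)^{1/k}\Big). \tag{2.4}
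$$
Together with (ii), this formula continues $T$ analytically to a disk of radius larger than $\lambda_c$, slit along $[\lambda_c,\infty)$.

### 2.3. Scaling limit

Define $\epsilon$ and the edge length $a$ by
$$
kB\epsilon^k=\frac{\lambda_c}N,\qquad a=kB\epsilon^{k-1}.
$$
With the constants of ref. [4], $a=(kN)^{-\nu}$. We fix the labeled shape of $\mathcal H$ and let $N\to\infty$ with $aL_j\to x_j$, so that $a\ell\to x$. The rescaled weight in (A) is $a^{-n}\rho_N(\mathcal H)$. In terms of
$$
U=\frac{1-f'(T)}a,\qquad V_i=\frac1{a^i}\Big(\frac\lambda N\Big)^{i-1}\frac{f^{(i)}(T)}{i!},
$$
eqs. (2.1)–(2.3) give the exact formula
$$
a^{-n}\rho_N(\mathcal H)=N^{p_0-m}\;\frac{[\lambda^N]\;\lambda\,(1-aU)^\ell\prod_iV_i^{p_i}}{[\lambda^N]\;\lambda\,U^{-1}} . \tag{2.5}
$$

Set $\lambda=\lambda_ce^{-s/(kN)}$. As $s/N\to0$ off the negative axis, eq. (2.4) gives $T_c-T\sim\epsilon s^{1/k}$. Differentiating (i) gives $1-f'(T)\sim kB(T_c-T)^{k-1}$, and $f^{(i)}(T)/i!\sim kB\mu_i(T_c-T)^{k-i}$ for $2\le i\le k$. Since $\lambda_c/N=a\epsilon$, we obtain, uniformly as $s/N\to0$,
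$$
U\sim s^\nu,\qquad V_i\sim\mu_is^{\nu\alpha_i}\quad(2\le i\le k),\qquad V_i=O(\epsilon^{i-k})\quad(i>k). \tag{2.6}
$$

We now choose the contour. Fix an angle $\theta$ with $\frac\pi2<\theta<\frac\pi{2\nu}$, and let $\mathcal C$ be the union of the two half-lines $1+e^{\pm\mathrm i\theta}[0,\infty)$, oriented upwards. Below, $K$ and $\kappa$ denote positive constants independent of $s$ and $N$. On $\mathcal C$ we have $|s|\ge\sin\theta$ and $|\arg s|<\theta$, and the two bounds on $\theta$ give
$$
|e^{s/k}|\le Ke^{-\kappa|s|},\qquad \mathrm{Re}\,s^\nu\ge\kappa . \tag{2.7}
$$
We introduce the notation
$$
\langle G\rangle=k^{\nu-1}\Gamma(\nu)\int_{\mathcal C}\frac{ds}{2\pi\mathrm i}\,e^{s/k}\,G(s).
$$
Hankel's formula $\int_{\mathcal C}\frac{ds}{2\pi\mathrm i}\,e^ss^{-z}=1/\Gamma(z)$, valid for all complex $z$, becomes
$$
\langle s^{-\nu z}\rangle=k^{\nu(1-z)}\frac{\Gamma(\nu)}{\Gamma(\nu z)},\qquad\text{and in particular}\qquad\langle s^{-\nu}\rangle=1 . \tag{2.8}
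$$

Let $G_N$ stand for either $(1-aU)^\ell\prod_iV_i^{p_i}$ or $U^{-1}$. Fix a small $\delta>0$, and let $\mathcal C_N$ be the part of $\mathcal C$ where $\mathrm{Re}\,s\ge-\delta kN$. Its image in the $\lambda$-plane, closed up by an arc of the circle $|\lambda|=\lambda_ce^\delta$, is a simple loop around $0$ in the slit disk. We compute $[\lambda^N]\lambda G_N$ by Cauchy's formula on this loop.

The arc stays in a fixed compact subset of the slit disk, where $T$ and $T'=1/(1-f'(T))$ are bounded. As $\ell=O(N^\nu)$, it contributes at most $\lambda_c^{-N}e^{-\delta N+KN^\nu}$ in modulus. Hence
$$
kN\lambda_c^{N-1}\,[\lambda^N]\,\lambda G_N=\int_{\mathcal C_N}\frac{ds}{2\pi\mathrm i}\,e^{(1-1/N)s/k}\,G_N+o(1). \tag{2.9}
$$

For $\delta$ small and $N$ large, $s/N$ is small on all of $\mathcal C_N$, so the equivalents (2.6) hold there within a factor $2$ in modulus. In particular, $|1-aU|^\ell\le e^{2a\ell|s|^\nu}$. The integrand in eq. (2.9) is thus bounded by $K(1+|s|)^Ke^{K|s|^\nu-\kappa|s|}$, which is integrable because $\nu<1$. At fixed $s$, eq. (2.6) gives $(1-aU)^\ell\to e^{-xs^\nu}$.

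Dominated convergence now applies to both coefficients in eq. (2.5). For the denominator the limit is non-zero by eq. (2.8), so $Z_N\ne0$ for large $N$. If $p_0<m$, or if $p_i>0$ for some $i>k$, the expression (2.5) tends to $0$. In all other cases,
$$
a^{-n}\rho_N(\mathcal H)\longrightarrow\Big(\prod_{i=2}^k\mu_i^{p_i}\Big)\big\langle s^{\nu\alpha}e^{-xs^\nu}\big\rangle,\qquad\alpha=\sum_{i=2}^k\alpha_ip_i . \tag{2.10}
$$

Finally, we fold $\mathcal C$ onto the negative axis, which is allowed because $\nu<1$ and $\alpha\ge0$. On the lower side we put $s=\xi^ke^{-\mathrm i\pi}$, so that $s^{1/k}=\xi/\tau$ and $s^\nu=-\tau\xi^{k-1}$. The upper side subtracts the complex conjugate. We get
$$
\big\langle s^{\nu\alpha}e^{-xs^\nu}\big\rangle=\Phi_\alpha(x), \tag{2.11}
$$
which proves convergence to the first expression in eq. (1.3).

Periodic models are covered by the same proof. Suppose that $f(T)/T$ is a polynomial in $T^r$, and that the only singularities on $|\lambda|=\lambda_c$ are the points $\zeta\lambda_c$ with $\zeta^r=1$. Then $T(\zeta\lambda)=\zeta T(\lambda)$, so only sizes $N\equiv1\bmod r$ occur, and $U$ and $V_i$ are invariant under $\lambda\to\zeta\lambda$. For these sizes we use $r$ rotated copies of the image of $\mathcal C_N$. Both coefficients in eq. (2.5) acquire a factor $r$, and the limit is unchanged.

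### 2.4. Mellin transform and first consequences

For admissible $g$ and large $\mathrm{Re}\,z$, define the holomorphic function
$$
\hat g(z)=\frac1{\Gamma(z)}\int_0^\infty dx\,x^{z-1}g(x).
$$
For an integer $z=n$, this is the integral of $g(x_1+\dots+x_n)$ over $n$ branch lengths. The function $\hat g$ determines $g$, because on a vertical line $\Gamma(z)\hat g(z)$ is a Fourier transform in the variable $\log x$.

Fubini's theorem and Euler's beta integral show that the function (1.2) is admissible, with transform $\hat g(z+b)$. The operator (1.2) is therefore injective, and we have the two rules
$$
\widehat{(-d)^bg}\,(z)=\hat g(z-b),\qquad\widehat{xg}\,(z)=z\,\hat g(z+1), \tag{2.12}
$$
the first for any real $b$ such that $(-d)^bg$ is defined. In ref. [4], a positive power of $-d$ is defined as an ordinary derivative of a Weyl integral. For the exponentially decaying functions used there, integrating back from infinity shows that the two definitions agree.

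By eq. (2.7), $|\Phi_\alpha(x)|\le Ke^{-\kappa x}$, and we may integrate over $x$ inside the bracket (2.11). The transform of $e^{-xs^\nu}$ is $s^{-\nu z}$. Thus, for $\mathrm{Re}\,z>0$,
$$
\hat\Phi_\alpha(z)=\langle s^{-\nu(z-\alpha)}\rangle,\qquad\hat\rho(z)=k^{\nu(1-z)}\frac{\Gamma(\nu)}{\Gamma(\nu z)} . \tag{2.13}
$$
It follows that $\rho$ is normalized and that $\Phi_\alpha=(-d)^\alpha\rho$. This completes the proof of (A).

We record three further properties from ref. [4], which are not needed below. The moments of the profile are $\int_0^\infty x^b\rho(x)\,dx=\Gamma(b+1)\hat\rho(b+1)$. Next, the total weight of a shape $S$ with $m$ leaves is the transform of eq. (1.3) at $z=n$. Since $\nu(n-\alpha)=\nu+m-1$, it equals
$$
w(S)=\frac{\prod_i\mu_i^{p_i}}{\prod_{j=1}^{m-1}(kj-1)} .
$$
Lastly, for $x>0$ we may move $\mathcal C$ to the line $s=(k-1)^kx^k(1+\mathrm iy)$, $y\in\mathbb R$. With $X=(k-1)^{k-1}x^k$, this writes $\rho(x)$ as a positive constant times $X\int dy\,e^{X(\nu(1+\mathrm iy)-(1+\mathrm iy)^\nu)}$. The quantity $\mathrm{Re}\,(1+\mathrm iy)^\nu$ increases strictly with $|y|$ and grows like $|y|^\nu$. Laplace's method at $y=0$ then gives $\rho(x)\sim\mathrm{const}\cdot x^{k/2}e^{-X/k}$ as $x\to\infty$.

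## 3. MCRT: axiomatic characterization

### 3.1. Consistency relations

We turn to (B). All identities between transforms are meant for large $\mathrm{Re}\,z$. Since $\psi$ is normalized, $\hat\psi$ does not vanish identically.

Apply the rules (2.12) to eq. (1.5), divide by $\prod_ic_i^{p_i}$, and replace $z$ by $z+\sum_i\beta_ip_i$. With $h=2-\beta_2$ and $h_j=1+\beta_j-\beta_{j+1}$, the relations become
$$
\hat\psi(z)=2c_2\Big(z+\sum_{i=2}^k\beta_ip_i\Big)\hat\psi(z+h)+\sum_{j=2}^{k-1}(j+1)p_j\frac{c_{j+1}}{c_j}\,\hat\psi(z+h_j).
$$
This equation is affine in $\mathbf p$. It therefore holds for all $\mathbf p$ if and only if $\beta_k=0$ and
$$
\hat\psi(z)=2c_2\,z\,\hat\psi(z+h), \tag{3.1}
$$
$$
(j+1)\frac{c_{j+1}}{c_j}\,\hat\psi(z+h_j)=-2c_2\beta_j\,\hat\psi(z+h)\qquad(2\le j<k). \tag{3.2}
$$

By eq. (3.2), shifting the argument by $\eta=h_j-h$ multiplies $\hat\psi$ by a constant, necessarily non-zero. Eq. (3.1) at the point $z+\eta$ then reads $\hat\psi(z)=2c_2(z+\eta)\hat\psi(z+h)$. Comparing with eq. (3.1) at $z$ gives $\eta=0$.

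Thus $h_j=h$ for all $j$, which means that $\beta_j=j-(j-1)h$ for $2\le j\le k$. The condition $\beta_k=0$ gives $h=1/\nu$, and hence $\beta_j=\alpha_j$. Setting $\gamma=2c_2/(k-1)=c_2/\mu_2$, eq. (3.2) becomes
$$
\frac{c_{j+1}}{c_j}=-\gamma\,\frac{k-j}{j+1}=\gamma\,\frac{\mu_{j+1}}{\mu_j},
$$
that is, $c_j=\gamma^{j-1}\mu_j$.

Conversely, these values satisfy $\beta_k=0$ and eq. (3.2). The only remaining condition is eq. (3.1), which now reads
$$
\hat\psi(z)=\gamma\,(k-1)\,z\,\hat\psi(z+1/\nu). \tag{3.3}
$$
For $\gamma=1$, this is the transform of the fractional equation (1.7).

In ref. [4], the form $\beta_j=j-(j-1)h$ is imposed by a scaling hypothesis, in which $h$ is the fractal dimension. Here the form and the value $h=k/(k-1)$ both follow from the consistency relations.

### 3.2. Solution and uniqueness

For an admissible $\psi$ and a real $\gamma\ne0$, consider
$$
P(z)=(k|\gamma|)^{\nu z}\,\Gamma(\nu z)\,\hat\psi(z). \tag{3.4}
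$$
Since $\Gamma(\nu z+1)=\nu z\,\Gamma(\nu z)$, eq. (3.3) is equivalent to
$$
P(z+1/\nu)=\mathrm{sgn}(\gamma)\,P(z). \tag{3.5}
$$

We claim that *a function of the form (3.4) with a period $\omega$, $0<\omega<4k$, is constant.*

To see this, take a large real $z_0$ and work in the strip $z_0\le\mathrm{Re}\,z\le z_0+\omega$, writing $y=\mathrm{Im}\,z$. The integral $\int_0^\infty x^{z-1}\psi(x)\,dx$ is bounded there. Stirling's formula states that $|\Gamma(\sigma+\mathrm iy)|\sim\sqrt{2\pi}\,|y|^{\sigma-1/2}e^{-\pi|y|/2}$ as $|y|\to\infty$, uniformly for bounded $\sigma$. As $1-\nu=1/k$, it gives
$$
P(z)=O\big(|\Gamma(\nu z)/\Gamma(z)|\big)=O\big(e^{\pi|y|/(2k)}\big).
$$
By periodicity and Cauchy's theorem, the Fourier coefficient
$$
P_j=\frac1\omega\int_{z_0+\mathrm iy}^{z_0+\omega+\mathrm iy}dz\,P(z)\,e^{-2\pi\mathrm ijz/\omega}=O\big(e^{\pi|y|/(2k)+2\pi jy/\omega}\big)
$$
does not depend on $y$. For $j\ne0$, let $jy\to-\infty$. Since $2\pi/\omega>\pi/(2k)$, we find $P_j=0$, which proves the claim.

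If eq. (3.5) holds, then $P$ has period $2/\nu\le4$, so it is a non-zero constant. Eq. (3.5) then forces $\gamma>0$. Comparing with eq. (2.13), $\hat\psi(z)$ is proportional to $\gamma^{-\nu z}\hat\rho(z)$, which is the transform of $\rho(\gamma^\nu x)$. Normalization gives $\psi(x)=\gamma^\nu\rho(\gamma^\nu x)$.

Conversely, take the data (1.6) with $\gamma>0$. The functions (1.4) exist, being rescaled multiples of the $\Phi_\alpha$. By eq. (2.13), $P$ is constant, so eq. (3.5) holds. This proves (B), the assertion about eq. (1.7) being the case $\gamma=1$.

### 3.3. Differential equation and hypergeometric form

We expand the exponential in $\rho(x)=\langle e^{-xs^\nu}\rangle$. Termwise integration is justified because $|e^{s/k}|e^{|x||s|^\nu}$ is integrable on $\mathcal C$. By eq. (2.8) and the reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$, we get $\rho(x)=\sum_{j\ge0}r_jx^j$ with
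$$
r_j=\frac{(-1)^j}{j!}\langle s^{\nu j}\rangle=\frac{k^\nu\Gamma(\nu)}\pi\,\sin\Big(\frac{\pi j}k\Big)\,\frac{k^{\nu j}\,\Gamma(1+\nu j)}{j!} . \tag{3.6}
$$
Since $\nu k=k-1$, these coefficients satisfy
$$
(j+1)\cdots(j+k)\,r_{j+k}=-r_j\prod_{i=1}^{k-1}\big((k-1)j+ki\big), \tag{3.7}
$$
which is eq. (1.8) read coefficient by coefficient.

We have $r_j=0$ when $k$ divides $j$. For the other $j$, cancelling the common factor $j+k$ in eq. (3.7) gives
$$
\frac{r_{j+k}}{r_j}=-\frac{(k-1)^{k-1}}k\;\frac{\prod_{i=1}^{k-2}\big(\frac jk+\frac i{k-1}\big)}{\prod_{i=1}^{k-1}\big(\frac jk+\frac ik\big)} . \tag{3.8}
$$
Each residue class $q$ modulo $k$ is therefore a hypergeometric series, and
$$
\rho(x)=\sum_{q=1}^{k-1}r_q\,x^q\;{}_{k-1}F_{k-1}\!\left(\begin{matrix}\frac qk+\frac1{k-1},\,\dots,\,\frac qk+\frac{k-2}{k-1},\ 1\\[3pt]\frac{q+1}k,\,\dots,\,\frac{q+k-1}k\end{matrix}\,;\,-\frac{(k-1)^{k-1}}k\,x^k\right). \tag{3.9}
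$$
This is the formula of ref. [4]. For $k=2$ it reduces to $xe^{-x^2/2}$.

It remains to prove uniqueness in (C). Let $\psi$ be an admissible solution of eq. (1.8). It is smooth on $[0,\infty)$, since the equation is linear with polynomial coefficients and a constant leading coefficient. Take a smooth compactly supported $\chi$ equal to $1$ near $0$. For large $\mathrm{Re}\,z$, multiply the equation by $x^{z-1}\chi(x/R)/\Gamma(z)$, and integrate by parts to remove all derivatives from $\psi$. The terms containing derivatives of $\chi$ vanish as $R\to\infty$, by admissibility. The operator $x\,d$ becomes multiplication by $-z$, and we obtain
$$
\hat\psi(z-k)=k^{k-1}\prod_{i=1}^{k-1}(\nu z-i)\;\hat\psi(z).
$$
This says that the function (3.4), with $\gamma=1$, has period $k$. By sect. 3.2 it is constant, so $\psi$ is a multiple of $\rho$. This proves (C).

## 4. Conclusion

Both descriptions of the MCRT$_k$ come down to the formula $\hat\rho(z)=k^{\nu(1-z)}\Gamma(\nu)/\Gamma(\nu z)$. On the discrete side it is Hankel's integral, and on the axiomatic side it is forced by the functional equation of the Gamma function. An $(i+1)$-valent branching point multiplies this transform by $\mu_i$ and shifts its argument by $-\alpha_i$, which accounts for the fractional derivatives.

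As in ref. [4], the factorized form (1.4) is a hypothesis of the axiomatic construction, and the results concern histories with finitely many leaves. We have not addressed the question, raised there, of defining the MCRT itself as a signed measure on continuous trees.
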